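\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\SP}{\mathtt{SPcost}}
\newcommand{\WC}{\mathtt{Wcost}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Counting and Sampling Problems on\\ Most Parsimonious Ancestral Genomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Motivation:}
Under the Single-Cut-or-Join (SCJ) distance, a most parsimonious labeling of a phylogeny by ancestral genomes can be found in polynomial time. There are usually many such labelings, and an ancestral gene adjacency is only credible if it occurs in a large share of them. It has been open whether the optimal labelings can be counted or sampled efficiently, and whether the Gibbs sampler proposed for this task mixes rapidly.

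\noindent\textbf{Results:}
We settle these questions. Counting optimal labelings takes polynomial time for up to five genomes and is \#P-complete for six. It is also \#P-complete on every fixed binary phylogeny with more than sixteen leaves. On one large fixed phylogeny, the count is NP-hard to approximate even within an exponential factor, almost uniform sampling is impossible in polynomial time unless RP${}={}$NP, and the Gibbs sampler needs exponentially many steps. We also prove that the weighted SCJ labeling problem is NP-hard on six genomes for every value $0<\alpha<1$ of its trade-off parameter. Hardness was previously known only for $\alpha>33/34$.
\end{abstract}

\section{Introduction}

The order of genes along chromosomes changes through inversions, translocations, fusions and fissions. Comparing the gene orders of living species therefore gives information on the chromosomes of their ancestors. In the Small Parsimony problem, the leaves of a phylogeny carry observed genomes, and one seeks genomes for the internal nodes that minimize the total distance along the branches. For most rearrangement distances, this is NP-hard with three or four leaves \citep{caprara,tannier,kovac}.

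The Single-Cut-or-Join (SCJ) distance is an exception. Here a genome is a set of adjacencies between gene extremities, and the distance is the size of the symmetric difference. \citet{feijao} solved Small Parsimony under this distance by running the algorithm of \citet{fitch} on each adjacency separately. Their method returns one optimal labeling out of a set that can be exponentially large. To measure the support of an ancestral adjacency, one would like to count this set or to sample from it uniformly.

Two kinds of solutions have been counted. A \emph{scenario} consists of a labeling together with an ordered list of operations on every branch. \citet{mkt} showed that optimal scenarios cannot be approximately counted unless RP${}={}$NP, and \citet{ms19} obtained \#P-completeness results for them. This hardness comes from the number of ways to order the operations. It is already present for independent binary characters, whose optimal \emph{labelings} are easy to count. For labelings, \citet{ms15} gave a polynomial-time count when there is a single ancestor, and a Gibbs sampler for binary phylogenies. They left open the complexity of exact and approximate counting on a phylogeny, as well as the mixing time of their sampler. \citet{luhmann} then gave a sampling algorithm that is exponential in the worst case. They also introduced a weighted problem, in which a parameter $\alpha\in[0,1]$ balances parsimony against prior confidence in ancestral adjacencies. It is polynomial for $\alpha\in\{0,1\}$, and they proved it NP-hard for $33/34<\alpha<1$. The range $0<\alpha\le 33/34$ remained open.

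In this article, we resolve the counting, sampling, mixing and weighted questions. We start from the idea by which \citet{marchand} solve Small Parsimony on RNA trees under the Robinson-Foulds distance, extending the argument of Feij\~ao and Meidanis. An object is a conflict-free set of features, the cost is a sum over features, and conflicts never arise if each feature is optimized alone with ties broken towards absence. We use this idea to control \emph{all} optimal solutions. Since conflicts never increase the optimum, every adjacency is confined to its own optimal histories, whatever the other adjacencies do. We can thus design these histories one adjacency at a time, and let the conflicts between them encode the independent sets of a graph.

Section~\ref{sec:exact} determines the number of genomes at which exact counting becomes hard. Section~\ref{sec:approx} treats approximate counting, sampling and the Gibbs sampler, and Section~\ref{sec:weighted} treats the weighted problem. The longer proofs are collected in the Appendix.

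\section{Preliminaries}

\subsection{Genomes and Labelings}

We work with a set of $g$ gene \emph{extremities}. The way they are paired into genes plays no role. An \emph{adjacency} is a set of two extremities, and two distinct adjacencies \emph{conflict} if they intersect. A \emph{genome} is a set of adjacencies no two of which conflict.

A \emph{phylogeny} $\T$ is a rooted tree with at least two leaves in which every internal node has two children. Its \emph{height} is the largest number of edges on a path from the root to a leaf. An \emph{instance} assigns a genome to each leaf. A \emph{labeling} extends it by assigning a genome $\Gamma_u$ to every node $u$, and has cost
\[
\SP(\Gamma)=\sum_{uv\in E(\T)}|\Gamma_u\,\Delta\,\Gamma_v|.
\]
A labeling is \emph{optimal} if it minimizes $\SP$. The \emph{pattern} $P_a$ of an adjacency $a$ is the set of leaves whose genome contains $a$.

\begin{definition}[Pattern graph]
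A pattern graph is a simple graph on the extremities in which each edge carries a non-empty set of leaves, and edges with a common endpoint carry disjoint sets.
\end{definition}

Instances and pattern graphs are equivalent: the genome of a leaf consists of the edges whose set contains that leaf. We describe all our instances as pattern graphs.

\subsection{Counting, Sampling and Weighted Problems}

\begin{problem}[\textsc{SCJ Counting} and \textsc{SCJ Sampling}]~\\
\textbf{Input}: A phylogeny $\T$ with a genome at each leaf.\\
\textbf{Output}: The number of optimal labelings (counting), or a uniformly random optimal labeling (sampling).
\end{problem}

\begin{problem}[\textsc{$\alpha$-Weighted SCJ Labeling}, \citealp{luhmann}]~\\
\textbf{Input}: A phylogeny $\T$ with a genome at each leaf; a rational weight $w(a,u)\in[0,1]$ for each adjacency $a$ and internal node $u$.\\
\textbf{Output}: A labeling $\Gamma$ minimizing
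\[
\WC(\Gamma)=(1-\alpha)\,\SP(\Gamma)+\alpha\sum_{(a,u):\,a\notin\Gamma_u}w(a,u).
\]
\end{problem}

\subsection{Histories of an Adjacency}

\begin{definition}[Histories]
A history of a set of leaves $P$ is a set $H$ of nodes whose leaves are exactly those of $P$. An edge is \emph{cut} by $H$ if exactly one of its ends is in $H$, and $\delta(H)$ is the number of cut edges. The histories minimizing $\delta$ are \emph{optimal}, and they form the set $\Opt(P)$. An optimal history with the fewest nodes is \emph{lean}.
\end{definition}

The \emph{state} of a node is $1$ if it is in $H$, and $0$ otherwise. A labeling gives each adjacency $a$ the history $H_a=\{u: a\in\Gamma_u\}$ of $P_a$, and $\SP(\Gamma)=\sum_a\delta(H_a)$. Conversely, a choice of histories defines a labeling if and only if conflicting adjacencies receive disjoint histories.

The next lemma is the form of the conflict-free property of \citet{feijao} and \citet{marchand} that we need. Its proof is the classical uncrossing argument for isolating cuts (see \citealp{dahlhaus}).

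\begin{lemma}[Lean histories are conflict-free]\label{lem:lean}
Let $P$ and $Q$ be disjoint sets of leaves. A lean history $H$ of $P$ is disjoint from every $H'\in\Opt(Q)$.
\end{lemma}

\begin{proof}
Let $f=\mathbf 1_H-\mathbf 1_{H'}$. An edge $uv$ contributes exactly $|f(u)-f(v)|$ to $\delta(H\setminus H')+\delta(H'\setminus H)$, and at least as much to $\delta(H)+\delta(H')$. The sets $H\setminus H'$ and $H'\setminus H$ are histories of $P$ and $Q$, so both are optimal. As $H$ is lean, $H\setminus H'=H$.
\end{proof}

To \emph{repair} a labeling, replace every non-optimal history by a lean one. The result is again a labeling. Indeed, take two conflicting adjacencies. If neither history was replaced, they are still disjoint. Otherwise, one is now lean and the other is optimal, and Lemma~\ref{lem:lean} applies. This gives the following description, on which the sampler of \citet{ms15} also rests.

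\begin{proposition}[Rewriting the solution set]\label{prop:rewrite}
The optimal labelings are exactly the choices of a history $H_a\in\Opt(P_a)$ for each adjacency $a$ such that conflicting adjacencies have disjoint histories.
\end{proposition}

Since $\Opt(\emptyset)=\{\emptyset\}$, only the edges of the pattern graph occur in optimal labelings. We compute the sets $\Opt(P)$ through the usual duality between cuts and paths.

\begin{lemma}[Path certificates]\label{lem:paths}
Consider edge-disjoint paths of $\T$, each from a leaf in $P$ to a leaf outside $P$. Call a history of $P$ \emph{tight} if it cuts exactly one edge of each path and no other edge. If a tight history exists, then $\Opt(P)$ is the set of tight histories.
\end{lemma}

\begin{proof}
Every history cuts each path. Its cost is thus at least the number of paths, with equality exactly when it is tight.
\end{proof}

In a tight history, the states are non-increasing along each path and equal across every other edge. Note also that the optimal histories of the complementary pattern $\overline P$ are the complements of those of $P$.

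\begin{lemma}[Expanding a leaf]\label{lem:expand}
Give two children to a leaf $u$, both carrying the genome of $u$. For every adjacency, the optimal histories in the new phylogeny are the old ones, extended by giving both children the state of $u$.
\end{lemma}

\begin{proof}
If the state of $u$ differs from that of its children, switching it removes two cut edges and adds at most one. The remaining histories are those of the old phylogeny, with unchanged costs.
\end{proof}

\subsection{Cubic Graphs}

Our reductions start from a cubic graph $G$ with $n$ vertices and $m=3n/2$ edges. Let $\iota(G)$ be the largest size of an independent set, and let $e(S)$ be the number of edges inside $S\subseteq V(G)$. Let $G_j$ be obtained by replacing each edge of $G$ with a path of $j$ edges. We use three published results.

\begin{itemize}
\item[(G1)] Counting the independent sets of a cubic graph is \#P-complete \citep{greenhill}.
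\item[(G2)] There is a rational $\gamma>0$ such that, given a cubic graph $G$ and an integer $k$, it is NP-hard to distinguish $\iota(G)\ge k$ from $\iota(G)\le k-\gamma n$ \citep{alimonti,chlebik}.
\item[(G3)] There are infinitely many bipartite cubic graphs in which every set $R$ of vertices is left by at least $\frac1{12}\min(|R|,n-|R|)$ edges. For instance, the graphs of \citet{mss} have second eigenvalue at most $2\sqrt2$, hence edge expansion at least $(3-2\sqrt2)/2>1/12$.
\end{itemize}

Every cubic graph has a \emph{balanced orientation}, in which all in-degrees and out-degrees are at most $2$. To find one, add a vertex adjacent to all others and follow an Euler tour.

\section{Computational Complexity of Exact Counting}\label{sec:exact}

\subsection{At Most Five Genomes}

Two disjoint patterns \emph{compete} if an optimal history of one intersects an optimal history of the other. Only conflicts between competing patterns restrict the choices in Proposition~\ref{prop:rewrite}. Small phylogenies allow few of them (see the Appendix for the proof).

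\begin{lemma}\label{lem:five}
Suppose that $\T$ has at most five leaves. Among three pairwise disjoint patterns, none competes with both of the others.
\end{lemma}

\begin{theorem}\label{thm:five}
\textsc{SCJ Counting} can be solved in polynomial time on phylogenies with at most five leaves.
\end{theorem}

\begin{proof}
Link two adjacencies if they conflict and their patterns compete. By Lemma~\ref{lem:five}, an adjacency has at most one link at each of its two extremities, so the links form paths and cycles. Each adjacency has at most $2^4$ histories. On a path, the choices in which consecutive histories are disjoint are counted by dynamic programming. On a cycle, we first fix the history of one adjacency. The answer is the product over all components.
\end{proof}

\subsection{Six Genomes or More}

Let $\T_6$ be the caterpillar $(((((1,2),3),4),5),6)$, and let $u_i$ be the parent of leaf $i$ for $2\le i\le 6$. Table~\ref{tab:six} lists the patterns that we use. In all their optimal histories, $u_2$ and $u_3$ have a common state $x$, and $u_4$ and $u_5$ have a common state $y$. We write $z$ for the state of the root $u_6$. The first four rows follow from Lemma~\ref{lem:paths} with the indicated paths, and the last three follow by complementation.

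\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
pattern & paths & optimal histories\\
\hline
$A=\{2,3\}$ & $2\to1,\ 3\to4$ & $x$ arbitrary, $y=z=0$\\
$B=\{6\}$ & $6\to5$ & $z$ arbitrary, $x=y=0$\\
$C=\{1,4,5\}$ & $1\to2,\ 4\to3,\ 5\to6$ & $x\le y$ and $z\le y$\\
$D=\{2,3,5\}$ & $2\to1,\ 3\to4,\ 5\to6$ & $x\ge y\ge z$\\
$\overline A=\{1,4,5,6\}$ & & $x$ arbitrary, $y=z=1$\\
$\overline C=\{2,3,6\}$ & & $x\ge y$ and $z\ge y$\\
$\overline D=\{1,4,6\}$ & & $x\le y\le z$\\
\hline
\end{tabular}
\caption{Patterns on $\T_6$ and their optimal histories.}\label{tab:six}
\end{table}

The patterns $A,B,C$ are pairwise disjoint, and $C$ competes with both $A$ and $B$. Moreover, the five optimal histories of $C$ are the independent sets of a path on three vertices, with indicator variables $x$, $1-y$ and $z$. We use this to build vertices of degree three, and we connect them by chains alternating between $A$ and $\overline A$.

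\begin{theorem}\label{thm:six}
\textsc{SCJ Counting} is \#P-complete, under Turing reductions, on $\T_6$. The same holds on every fixed phylogeny of height at least five, and hence on every fixed phylogeny with more than sixteen leaves.
\end{theorem}

\section{Computational Complexity of Approximate Counting and Sampling}\label{sec:approx}

The proof of Theorem~\ref{thm:six} uses interpolation, which requires exact values. To rule out approximations, we need instances in which most optimal labelings reveal a large independent set of $G$. Each vertex will be represented by an adjacency called a \emph{hub}, which is either on or off. Each edge will be represented by many short chains of adjacencies called \emph{wires}. One wire slightly discourages its two hubs from being on together, and parallel wires multiply this effect.

\subsection{Hubs and Wires}

Let $t\ge1$ and $b\ge0$ be integers. Take any rooted binary tree with leaves $q_1,\dots,q_{2t+b}$, called the \emph{backbone}. Below each $q_j$, attach the following \emph{module}, where an arrow lists the children of a node:
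\[
q_j\to(p_j,p'_j),\quad
p_j\to(v_j,s_j^3),\quad v_j\to(s_j^1,s_j^2),\quad
p'_j\to(s_j^4,v'_j),\quad v'_j\to(s_j^5,s_j^6).
\]
The nodes $s_j^1,\dots,s_j^6$ are \emph{sites}. Give every site two leaf children, a left one and a right one. We call the resulting phylogeny $\T_{t,b}$. The $4t$ nodes $v_j,v'_j$ with $j\le 2t$ are its \emph{ports}.

We specify a pattern by marking each site with \texttt{1}, \texttt{0}, \texttt{L} or \texttt{R}, according to whether the pattern contains both its leaves, neither, only the left one or only the right one. The hub pattern $K$ reads \texttt{0L11R0} on the six sites of each module $j\le 2t$, and \texttt{1L00R1} on each of the other $b$ modules. For $j\le 2t$, we define four wire patterns:
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $X_j$ & $Y_j$ & $Y'_j$ & $X'_j$\\
\hline
sites of module $j$ & \texttt{1R0000} & \texttt{0LLLL1} & \texttt{1RRRR0} & \texttt{0000L1}\\
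every other site & \texttt{0} & \texttt{L} & \texttt{R} & \texttt{0}\\
\hline
\end{tabular}
\end{center}
Consecutive patterns in the sequence $K,X_j,Y_j,Y'_j,X'_j,K$ are disjoint. The $4t$ patterns $X_j,X'_j$ are also pairwise disjoint. Call a node \emph{inner} if it is neither a leaf nor a site.

\begin{lemma}[Histories of hubs and wires]\label{lem:module}
An optimal history of any of these patterns is determined by its inner nodes, and the possibilities are as follows.
\begin{enumerate}
\item For $K$, the backbone and all the nodes $p_j,p'_j$ have a common state. If it is $1$ (the hub is \emph{on}), the ports are arbitrary and the other $2b$ nodes $v_j,v'_j$ have state $1$. If it is $0$ (the hub is \emph{off}), the ports have state $0$ and these $2b$ nodes are arbitrary.
\item For $X_j$, the node $v_j$ is arbitrary and all other inner nodes have state $0$. The same holds for $X'_j$ with $v'_j$.
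\item For $Y_j$, the history meets the sequence $v'_j,p'_j,q_j,p_j,v_j$ in its first $i$ nodes, for any $0\le i\le5$. For $Y'_j$, it meets it in its last $i'$ nodes, for any $0\le i'\le5$. In both cases, all other inner nodes have the state of $q_j$.
\end{enumerate}
Moreover, if two of these patterns are disjoint, then optimal histories of them intersect only if they share an inner node.
\end{lemma}

Now let $G$ be a cubic graph with a balanced orientation. Colour its arcs with two colours so that arcs with the same tail, or with the same head, get different colours. This is possible because the arcs form a bipartite graph of maximum degree two between tails and heads. Assign the modules $1,\dots,t$ to the first colour and $t+1,\dots,2t$ to the second. The pattern graph $I(G)$ is built as follows, with new extremities unless stated otherwise.
\begin{itemize}
\item For each vertex $u$, create a hub: an adjacency with pattern $K$. Let $e_u$ be one of its extremities.
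\item For each arc $(u,u')$ and each module $j$ assigned to its colour, create a wire: a path of four adjacencies from $e_u$ to $e_{u'}$, with patterns $X_j,Y_j,Y'_j,X'_j$ in this order.
\end{itemize}
Thanks to the colouring, no pattern occurs twice at an extremity, so $I(G)$ is a pattern graph. It has $g=(2+9t/2)n$ extremities.

\begin{proposition}[Counting labelings by their hubs]\label{prop:count}
For $S\subseteq V(G)$, the number of optimal labelings of $I(G)$ in which exactly the hubs of $S$ are on is
\[
4^{bn}\,80^{tm}\,\lambda^{|S|}\beta^{e(S)},\qquad\text{where}\quad
\lambda=\frac{2^t}{4^b}\Bigl(\frac{121}{80}\Bigr)^{3t},\quad
\beta=\Bigl(\frac{14640}{14641}\Bigr)^{t}.
\]
\end{proposition}

\subsection{Approximate Counting and Sampling}

We fix the parameters independently of $G$. Let $\Lambda=\max(16^{1/\gamma},4^{144})$. Choose $t$ such that $\beta\le1/(4\Lambda)$ and $2^t\ge\Lambda$. Then choose $b\ge0$ such that $\Lambda\le\lambda<4\Lambda$. Put
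\[
\T^*=\T_{t,b}\qquad\text{and}\qquad c=2^{1/(2+9t/2)}>1,
\]
so that $c^g=2^n$ on the instances $I(G)$. We have $\beta\le1/\lambda$, and deleting one end of every edge inside $S$ leaves an independent set. Hence
\begin{equation}\label{eq:weight}
\lambda^{|S|}\beta^{e(S)}\le\lambda^{|S|-e(S)}\le\lambda^{\iota(G)},
\end{equation}
with equality throughout for a maximum independent set. As $\lambda$ is large, the sets $S$ with $|S|-e(S)$ close to $\iota(G)$ account for almost all labelings. From here we can follow the arguments used for independent sets in sparse graphs by \citet{luby} and \citet{dfj}.

\begin{theorem}\label{thm:approx}
On the fixed phylogeny $\T^*$, the following hold for instances with $g$ extremities.
\begin{enumerate}
\item[(a)] It is NP-hard to approximate the number of optimal labelings within a factor $c^g$. In particular, there is no fully polynomial randomized approximation scheme unless $\mathrm{RP}=\mathrm{NP}$.
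\item[(b)] Unless $\mathrm{RP}=\mathrm{NP}$, no polynomial-time randomized algorithm samples optimal labelings within total variation distance $1/2$ of the uniform distribution.
\item[(c)] For some constant $\varepsilon>0$, it is NP-hard under Turing reductions to estimate, within additive error $\varepsilon$, the fraction of optimal labelings that contain a given adjacency at the root.
\end{enumerate}
\end{theorem}

\subsection{The Gibbs Sampler}

A step of the sampler of \citet{ms15} picks one adjacency and redraws its history among the optimal ones that create no conflict. Its stationary distribution is uniform. The next result needs no complexity assumption, and it also covers chains that redraw many adjacencies at once. The \emph{mixing time} is the number of steps needed to be within total variation distance $1/4$ of the uniform distribution from every starting state.

\begin{theorem}\label{thm:gibbs}
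There are infinitely many instances on $\T^*$ with the following property. Consider any Markov chain on the optimal labelings that preserves the uniform distribution and changes the histories of fewer than $g/(4+9t)$ adjacencies per step. Its mixing time is at least $c^g/4$.
\end{theorem}

The instances come from the bipartite graphs of (G3). To move from one side of the bipartition to the other, the chain must pass through an exponentially small set of labelings.

\section{Computational Complexity of Weighted Labeling}\label{sec:weighted}

Lemma~\ref{lem:lean} also shows that small weights can only break ties between most parsimonious labelings.

\begin{lemma}[Small weights]\label{lem:small}
If $\alpha\sum_u w(a,u)<1-\alpha$ for every adjacency $a$, then every labeling that minimizes $\WC$ also minimizes $\SP$.
\end{lemma}

\begin{proof}
Repair a labeling that does not minimize $\SP$. For each adjacency $a$ whose history is replaced, the first term of $\WC$ decreases by at least $1-\alpha$, and the second increases by at most $\alpha\sum_u w(a,u)$. So $\WC$ strictly decreases.
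\end{proof}

It therefore suffices to show that breaking ties optimally is hard, a task in which $\alpha$ no longer matters. We do this with the patterns of Table~\ref{tab:six}. The pair $D,\overline D$ lets us encode the edges of $G$ by paths of odd length, which preserves the hardness of finding a maximum independent set.

\begin{theorem}\label{thm:weighted}
For every fixed $0<\alpha<1$, \textsc{$\alpha$-Weighted SCJ Labeling} is NP-hard on $\T_6$, and on every fixed phylogeny of height at least five. It is even NP-hard to approximate within some constant factor larger than $1$, depending on $\alpha$. For $\alpha<1/5$, it is polynomial on phylogenies with at most five leaves.
\end{theorem}

\section{Conclusion}

One most parsimonious SCJ reconstruction is easy to find, but we have shown that a typical one is hard to find in the worst case. Both facts come from the same property: each adjacency must be optimal by itself. Preferring absence avoids every conflict, whereas the conflicts among the other optimal histories can encode independent sets.

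Several questions remain. The threshold of six genomes is sharp for exact counting, but $\T^*$ is far larger than any phylogeny met in practice, and we have not tried to reduce it. Our results do not exclude efficient sampling on small phylogenies or on caterpillars. Finally, Lemma~\ref{lem:lean} and Proposition~\ref{prop:rewrite} hold for any pairwise notion of conflict, so the same questions can be asked about the ancestral RNA structures of \citet{marchand}.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:five}}

Suppose that one of three pairwise disjoint patterns competes with the other two. Then each of the three competes with another. By Lemma~\ref{lem:lean}, each has an optimal history that is not lean, and so has at least two optimal histories. In particular, none is empty. Thus $\T$ has at least three leaves, and at most one leaf is a child of the root $r$.

A history of cost $1$ is one of the two components obtained by deleting an edge. Hence a pattern $\{o\}$ has only the optimal history $\{o\}$, unless $o$ is a child of $r$, in which case $\{o,r\}$ is the only other one. So at most one of the three patterns is a singleton. As there are at most five leaves, the patterns are $\{o\}$, $P$ and $Q$, where $o$ is a child of $r$ and $|P|=|Q|=2$, and they cover all the leaves.

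The pattern $\{o\}$ competes with one of the others, say $P$. Then some $H\in\Opt(P)$ contains $r$. We have $\delta(H)\le\delta(P)=2$, and $H$ cuts the edge $ro$. Every path from $P$ to $Q$ avoids $ro$ and is cut by $H$, so a single edge lies on all these paths. The set of leaves below this edge is $P$ or $Q$, and that pattern has a history of cost $1$.

A second history of cost $1$ would require an edge with exactly the three other leaves below it. This is impossible, because one of them is $o$, a child of the root. So $P$ or $Q$ has a unique optimal history, a contradiction. \qed

\subsection*{Proof of Theorem~\ref{thm:six}}

The minimum of $\SP$ can be computed in polynomial time, so the problem is in \#P. Let $G$ be cubic and let $j\ge16$ be even. We first build an instance on $\T_6$ whose optimal labelings are in bijection with the independent sets of $G_j$.

For each vertex of $G$, take seven new extremities $e_1,\dots,e_4,f_1,f_2,f_3$ and six adjacencies with the following patterns:
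\[
e_1e_2:C,\qquad e_2e_3:B,\qquad e_3e_4:C,\qquad e_1f_1:A,\qquad e_2f_2:A,\qquad e_4f_3:A.
\]
Assign $f_1,f_2,f_3$ to the three edges at this vertex, and put $d_1=d_2=1$ and $d_3=7$. Suppose that an edge of $G$ is assigned $f_i$ at one end and $f_{i'}$ at the other. Join these two extremities by a path of $j-d_i-d_{i'}-1$ adjacencies through new extremities. This number is odd and positive, and we give the adjacencies the patterns $\overline A,A,\dots,\overline A$ alternately. The patterns at each extremity are disjoint, so this is a pattern graph.

By Table~\ref{tab:six}, the optimal histories are described by Boolean variables: $x$ for each adjacency with pattern $A$ or $\overline A$, $z$ for each with pattern $B$, and $x,\ \bar y=1-y,\ z$ for each with pattern $C$. By Proposition~\ref{prop:rewrite}, an assignment gives an optimal labeling exactly when none of the following pairs has both variables equal to $1$:
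\begin{itemize}
\item $\{x,\bar y\}$ and $\{\bar y,z\}$, within an adjacency of pattern $C$;
\item the two variables $x$ of conflicting adjacencies with patterns $A,C$ or $A,\overline A$;
\item the two variables $z$ of conflicting adjacencies with patterns $B,C$.
\end{itemize}
There is no other constraint, since $A$ and $B$ do not compete.

View these pairs as the edges of a graph on the variables. In each vertex gadget, $x(e_1e_2)$ is adjacent to $x(e_1f_1)$ and to $x(e_2f_2)$, and it starts the path of seven edges
\[
x(e_1e_2),\ \bar y(e_1e_2),\ z(e_1e_2),\ z(e_2e_3),\ z(e_3e_4),\ \bar y(e_3e_4),\ x(e_3e_4),\ x(e_4f_3).
\]
The chain built for an edge of $G$ contributes $j-d_i-d_{i'}$ further edges. Thus the graph is $G_j$, with the variables $x(e_1e_2)$ as the original vertices. This proves the bijection.

We finish by interpolation, a standard method (see \citealp{vadhan}). Let $F=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, with rows and columns indexed by $0,1$, and let
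\[
\Phi(\xi)=\sum_{\sigma:V(G)\to\{0,1\}}\ \prod_{uv\in E(G)}(F+\xi\,\mathrm{Id})_{\sigma(u),\sigma(v)}.
\]
This polynomial has degree at most $m$, and $\Phi(0)$ is the number of independent sets of $G$. The number of independent sets of $G_j$ is the same sum with the matrix $F^j$. Since $F^2=F+\mathrm{Id}$, we have $F^j=\varphi_jF+\varphi_{j-1}\mathrm{Id}$, where the $\varphi_j$ are the Fibonacci numbers. Our instance therefore has $\varphi_j^m\,\Phi(\varphi_{j-1}/\varphi_j)$ optimal labelings. The fractions $\varphi_{j-1}/\varphi_j$ are reduced and have distinct denominators. Hence the counts for $j=16,18,\dots,16+2m$ determine $\Phi(0)$ in polynomial time, and (G1) gives \#P-hardness.

Every phylogeny of height at least five arises from $\T_6$ by repeatedly expanding leaves. By Lemma~\ref{lem:expand} and Proposition~\ref{prop:rewrite}, this preserves the number of optimal labelings. Finally, a phylogeny of height at most four has at most sixteen leaves. \qed

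\subsection*{Proof of Lemma~\ref{lem:module}}

We apply Lemma~\ref{lem:paths}. At each site marked \texttt{L} or \texttt{R}, take the path of two edges between its leaves. The other paths, given below, are called \emph{long}. Each runs from the left leaf of a site marked \texttt{1} to the left leaf of a site marked \texttt{0}.

At a site marked \texttt{1} or \texttt{0}, the edge to the right leaf is on no path. In a tight history, the site therefore has state $1$ or $0$, respectively. At a site marked \texttt{L} or \texttt{R}, the edge to the parent is on no path. The site then has the state of its parent, and its short path is cut exactly once whatever this state is. A tight history is thus determined by its inner nodes.

For $K$, take the long paths through $s_j^3,p_j,v_j,s_j^1$ and through $s_j^4,p'_j,v'_j,s_j^6$ in every module. The edges of the backbone and the edges $q_jp_j,q_jp'_j$ are on no path, so all their ends have a common state $h$. For $j\le2t$, the paths start below $s_j^3$ and $s_j^4$, and tightness means that $v_j$ and $v'_j$ have state at most $h$. For $j>2t$, the paths run the other way, and tightness means that they have state at least $h$.

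For $X_j$, take one long path, through $s_j^1,v_j,p_j,s_j^3$. Every inner node except $v_j$ is connected to $s_j^4$, which is marked \texttt{0}, by edges that are on no path. It therefore has state $0$. Both states of $v_j$ give tight histories. The case of $X'_j$ is symmetric.

For $Y_j$, take one long path, through $s_j^6,v'_j,p'_j,q_j,p_j,v_j,s_j^1$. Tightness means that the states are non-increasing along it and that the other inner nodes have the state of $q_j$. The pattern $Y'_j$ is the complement of $Y_j$.

In each case tight histories exist, so they are the optimal ones. For the last claim, histories of disjoint patterns share no leaf. If they share a site, it is marked \texttt{0} in neither pattern. It is then marked \texttt{L} in one and \texttt{R} in the other, and both histories contain its parent. \qed

\subsection*{Proof of Proposition~\ref{prop:count}}

We count with Proposition~\ref{prop:rewrite} and Lemma~\ref{lem:module}. Say that a wire from $e_u$ to $e_{u'}$ in module $j$ \emph{uses} the port $v_j$ of the hub of $u$ and the port $v'_j$ of the hub of $u'$. No port of a hub is used twice, and the histories of distinct patterns among the $X_j,X'_j$ never intersect. So, once $S$ is fixed, the choices for different wires, each taken with its two ports, are independent.

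Consider one wire. The histories of $Y_j$ and $Y'_j$ are disjoint if and only if $i+i'\le5$. There are $21$ such pairs: $(5,0)$, $(0,5)$, and $19$ pairs with $i,i'<5$.

At the tail of the wire, we must choose the state of $v_j$ in the hub and in $X_j$. The hub may contain $v_j$ only if it is on. The history of $X_j$ may contain $v_j$ only if $i<5$ and the hub does not contain it. The numbers of choices are:
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & $i<5$ & $i=5$\\
\hline
hub off & 2 & 1\\
hub on & 3 & 2\\
\hline
\end{tabular}
\end{center}
The same table applies at the head, with $i'$. Let $M_r$ be the number of choices for the wire and its ports when $r$ of its two hubs are on. Then
\begin{align*}
M_0&=19\cdot2\cdot2+1\cdot2+2\cdot1=80,\\
M_1&=19\cdot2\cdot3+1\cdot3+2\cdot2=121,\\
M_2&=19\cdot3\cdot3+2\cdot3+3\cdot2=183.
\end{align*}
Each edge of $G$ has $t$ wires and each vertex has degree three. The wires therefore contribute
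\[
M_0^{tm}\Bigl(\frac{M_1}{M_0}\Bigr)^{3t|S|}\Bigl(\frac{M_0M_2}{M_1^2}\Bigr)^{t\,e(S)},
\qquad\text{with}\quad \frac{M_0M_2}{M_1^2}=\frac{14640}{14641}.
\]
A hub that is on has $t$ unused ports, which give a factor $2^t$. A hub that is off has $2b$ arbitrary nodes, which give a factor $4^b$. These nodes cause no conflict. Multiplying all the factors proves the formula. \qed

\subsection*{Proof of Theorem~\ref{thm:approx}}

Let $(G,k)$ be an instance of (G2), and put $Z=\sum_S\lambda^{|S|}\beta^{e(S)}$. By Proposition~\ref{prop:count}, the number of optimal labelings of $I(G)$ is a known multiple of $Z$. In a uniform optimal labeling, the set of hubs that are on equals $S$ with probability $\lambda^{|S|}\beta^{e(S)}/Z$. Recall that $\lambda^\gamma\ge16$ and $c^g=2^n$.

\smallskip\noindent(a) If $\iota(G)\ge k$, then $Z\ge\lambda^k$. If $\iota(G)\le k-\gamma n$, then \eqref{eq:weight} gives $Z\le2^n\lambda^{k-\gamma n}\le8^{-n}\lambda^k$. An estimate of $Z$ within a factor $2^n$ is at least $2^{-n}\lambda^k$ in the first case and at most $4^{-n}\lambda^k$ in the second, so it separates them. A randomized approximation scheme would give $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{RP}=\mathrm{NP}$.

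\smallskip\noindent(b) Run the sampler, read off $S$ at the root, and accept if $|S|-e(S)>k-\gamma n$. If $\iota(G)\le k-\gamma n$, we never accept. If $\iota(G)\ge k$, a uniform labeling is rejected with probability at most $2^n\lambda^{k-\gamma n}/\lambda^k\le8^{-n}$, by \eqref{eq:weight}. The sampler then leads to acceptance with probability at least $1/2-8^{-n}\ge1/4$. Hence $\mathrm{RP}=\mathrm{NP}$.

\smallskip\noindent(c) Number the vertices of $G$ from $1$ to $n$, and let
\[
\rho_i=\Pr[\,i\notin S\mid 1,\dots,i-1\notin S\,].
\]
Then $\prod_i\rho_i=\Pr[S=\emptyset]=1/Z$. Adding a vertex to $S$ multiplies its weight by at most $\lambda$, so $\rho_i\ge1/(1+\lambda)$.

Let $I_i$ be $I(G)$ with the hubs of $1,\dots,i-1$ deleted and all wires kept. A hub that is off has $4^b$ histories, and none of them restricts any other adjacency. So $\rho_i$ is the fraction of optimal labelings of $I_i$ in which the hub of $i$ is absent from the root. Take $\varepsilon=1/(2+2\lambda)$. An estimate of $\rho_i$ with additive error $\varepsilon$ is correct within a factor $2$. Thus $n$ such estimates give $Z$ within a factor $2^n$, and the argument of (a) applies. \qed

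\subsection*{Proof of Theorem~\ref{thm:gibbs}}

Take $I(G)$, where $G$ is a graph from (G3) with sides $U$ and $W$, each of size $n/2$. Let $\pi$ be the uniform distribution on the optimal labelings. Given a labeling in which $S$ is the set of hubs that are on, put $R=(S\cap U)\cup(W\setminus S)$. Let $\Omega_-$, $\Omega_0$ and $\Omega_+$ consist of the labelings with $|R|<n/4$, with $n/4\le|R|\le3n/4$, and with $|R|>3n/4$, respectively.

Let $e_0$ be the number of edges with no end in $S$. An edge leaves $R$ exactly when it has both ends or no end in $S$. On $\Omega_0$, (G3) therefore gives $e(S)+e_0\ge n/48$. Counting the ends of edges in $S$ gives $3|S|=m+e(S)-e_0$. Hence, on $\Omega_0$,
\[
|S|-e(S)=\frac n2-\frac{2e(S)+e_0}{3}\le\frac n2-\frac n{144}.
\]
With $Z$ as above, \eqref{eq:weight} and $\lambda\ge4^{144}$ yield $\pi(\Omega_0)\le2^n4^{-n}\lambda^{n/2}/Z$. The sets $S=W$ and $S=U$ show that $\pi(\Omega_-)$ and $\pi(\Omega_+)$ are both at least $\lambda^{n/2}/Z$. Let $\Omega$ be the smaller of $\Omega_-$ and $\Omega_+$. Then $\pi(\Omega)\le1/2$ and $\pi(\Omega_0)/\pi(\Omega)\le2^{-n}$.

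A step changes fewer than $g/(4+9t)=n/2$ hubs, so the chain can leave $\Omega$ only by entering $\Omega_0$. Start it from the uniform distribution on $\Omega$. Since $\pi$ is stationary, the distribution at every later time is pointwise at most $\pi/\pi(\Omega)$. The chain is thus in $\Omega_0$ with probability at most $2^{-n}$ at each step. After fewer than $2^n/4$ steps, it is in $\Omega$ with probability greater than $3/4$. The same then holds for some fixed starting state, from which the distance to $\pi$ exceeds $1/4$. \qed

\subsection*{Proof of Theorem~\ref{thm:weighted}}

Let $G$ be cubic, with a balanced orientation. We build a pattern graph on $\T_6$.
\begin{itemize}
\item For each vertex, create a path of three adjacencies with patterns $C,\overline C,C$. Its two end extremities are the \emph{outlets} of the vertex.
\item For each arc, create a path of four adjacencies with patterns $A,\overline D,D,B$, from an outlet of its tail to an outlet of its head, through new extremities.
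\end{itemize}
As the orientation is balanced, we can arrange that at most one path starts and at most one path ends at each outlet. The patterns at each extremity are then disjoint.

We select some pairs (adjacency, node), called \emph{tokens}, and name an adjacency by its pattern. Each vertex has the token $(\overline C,u_4)$. Each arc has the six tokens
\[
(C,u_2),\quad(A,u_2),\quad(\overline D,u_2),\quad(D,u_6),\quad(B,u_6),\quad(C,u_6),
\]
where the first and last belong to the adjacencies of pattern $C$ at the outlets where its path starts and ends. Join consecutive tokens in this list. Also join the first to the token of the tail, and the last to the token of the head. The tokens then form the graph $G_7$. A labeling \emph{collects} the token $(a,u)$ if $u\in H_a$.

\smallskip\noindent\emph{The tokens collected by an optimal labeling are independent in $G_7$.} By Table~\ref{tab:six}, an adjacency with pattern $\overline C$, $\overline D$ or $D$ whose token is collected is present at all five internal nodes. This excludes all tokens of the adjacencies that conflict with it. The remaining edges of $G_7$ join $(C,u_2)$ to $(A,u_2)$ and $(B,u_6)$ to $(C,u_6)$, and these pairs are conflicts at a single node.

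\smallskip\noindent\emph{Every independent set $J$ of $G_7$ is collected by an optimal labeling.} Choose the histories as follows.
\begin{itemize}
\item An adjacency with no token in $J$ gets $x=y=z=0$.
\item One of pattern $\overline C$, $\overline D$ or $D$ with its token in $J$ gets $x=y=z=1$.
\item One of pattern $A$ or $B$ with its token in $J$ gets $(x,y,z)=(1,0,0)$ or $(0,0,1)$, respectively.
\item One of pattern $C$ with a token in $J$ gets $y=1$. It gets $x=1$ exactly when it has a token at $u_2$ in $J$, and $z=1$ exactly when it has a token at $u_6$ in $J$.
\end{itemize}
All these histories are optimal by Table~\ref{tab:six}. An adjacency of the second kind conflicts only with adjacencies of the first kind, because $J$ is independent. Any other intersection of histories would occur at an outlet, between $C$ and $A$ on $\{u_2,u_3\}$ or between $C$ and $B$ on $u_6$. Independence excludes both, so we obtain an optimal labeling.

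\smallskip
Fix a rational $\omega$ with $0<\omega\le(1-\alpha)/2$. Give weight $\omega$ to each of the $n+6m$ tokens and weight $0$ to all other pairs. An adjacency has at most two tokens and $2\alpha\omega<1-\alpha$, so Lemma~\ref{lem:small} applies. Subdividing an edge twice increases the independence number by exactly one \citep{poljak}, so $\iota(G_7)=\iota(G)+3m$. Therefore
\[
\min\WC=(1-\alpha)\min\SP+\alpha\omega\,\bigl(n+3m-\iota(G)\bigr).
\]
The value $\min\SP$ is computable in polynomial time, and it is $O(n)$ since each adjacency costs at most $3$. Thus $\min\WC=O(n)$, while the two cases of (G2) are separated by an additive gap of $\alpha\omega\gamma n$. This proves NP-hardness, even of approximation within some constant factor larger than $1$. By Lemma~\ref{lem:expand}, the same argument works on every phylogeny of height at least five, with weight $0$ at the additional internal nodes.

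Finally, a phylogeny with at most five leaves has at most four internal nodes. If $\alpha<1/5$, then $4\alpha<1-\alpha$, so Lemma~\ref{lem:small} applies to every instance. It remains to find an optimal labeling that maximizes the total weight of the pairs $(a,u)$ with $u\in H_a$. The dynamic program of Theorem~\ref{thm:five} does so when sums and products are replaced by maxima and sums. \qed

\end{document}
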